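\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\Sh}[1]{\mathscr{#1}^{\mathrm{Sh}}}
\newcommand{\Sq}[1]{\mathscr{#1}^{\square}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\valp}{\operatorname{Val}_p}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}
\title[Dp-minimal expansions of $(\Z,+)$]{Dp-minimal expansions of $(\Z,+)$: a trichotomy and the necessity of Mordell-Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
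We show that a proper dp-minimal expansion of $(\Z,+)$ is interdefinable with $(\Z,+,<)$, or defines a dense cyclic group order, or defines a generalized valuation.
This proves conjectures of Alouf and of Walsberg.
Walsberg used Mordell-Lang to build dp-minimal expansions of the cyclically ordered and the $p$-adically valued integers.
We show that an abstract form of his construction gives all such expansions: they are exactly the reducts of the structures induced on $\Z$ by dp-minimal expansions of $\R/\Z$ or $\Z_p$ with a Mordell-Lang property.
In particular, $p$-adic elliptic curves give dp-minimal expansions of $(\Z,+)$.
\end{abstract}

\maketitle

\section{Introduction}
We prove two classification theorems for dp-minimal expansions of $(\Z,+)$.
The first divides them into three classes.
The second extends the main constructions of Walsberg~\cite{W} to a necessary and sufficient condition for dp-minimality.

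For an irrational real $\alpha$, let $C_\alpha$ be the pullback of the usual cyclic order $C$ on $\R/\Z$ along $k \mapsto k\alpha + \Z$.
A strictly descending chain $\Z = B_0 > B_1 > \cdots$ of subgroups gives a \textbf{generalized valuation} $v(x) = \sup\{i : x \in B_i\}$.
A structure defines $v$ if it defines the relation $v(x) \leq v(y)$.

\begin{thmA}
A proper dp-minimal expansion $\Sa Z$ of $(\Z,+)$ satisfies exactly one of the following.
\begin{enumerate}
\item $\Sa Z$ is interdefinable with $(\Z,+,<)$.
\item $\Sa Z$ defines $C_\alpha$ for some irrational $\alpha$.
\item $\Sa Z$ defines a generalized valuation.
\end{enumerate}
\end{thmA}

This is Alouf's conjecture \cite[Conjecture 1.1]{A2}.
It implies \cite[Conjecture 1]{W}, according to which a proper dp-minimal expansion eliminating $\exists^\infty$ must define a non-discrete group topology.
Alouf~\cite{A1,A2} characterized the first two cases, and we use his theorems.
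Our contribution is to produce the valuation in the remaining case.

For the second theorem, let the pair $\Sa Z_0$, $\Sa K_0$ be either
\[ (\Z,+,C_\alpha),\ (\R/\Z,+,C) \qquad\text{or}\qquad (\Z,+,\valp),\ (\Z_p,+,\valp). \]
We call these the \textbf{real case} and the \textbf{$p$-adic case}.
We view $\Z$ as a dense subgroup of the domain $K$ of $\Sa K_0$, via $k \mapsto k\alpha+\Z$ in the real case.
Walsberg proved that certain expansions of $\Sa K_0$, coming from semialgebraic groups, induce dp-minimal structures on $\Z$.
He also attached to each dp-minimal expansion $\Sa Z$ of $\Sa Z_0$ a completion $\Sq Z$, which is a dp-minimal expansion of $\Sa K_0$.

Say that an expansion $\Sa K$ of $\Sa K_0$ has the \textbf{Mordell-Lang property} if, for each nowhere dense definable $Y \subseteq K^n$, the set $Y \cap \Z^n$ is covered by finitely many affine hyperplanes with integer coefficients.
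When $\alpha$ is quadratic, certain quadratic integers must also be allowed as coefficients; the precise definition is in Section~\ref{s:cover}.

\begin{thmB}
Let $\Sa K$ be a dp-minimal expansion of $\Sa K_0$ and $\Sa Z$ be a dp-minimal expansion of $\Sa Z_0$.
\begin{enumerate}
\item If $\Sa K$ has the Mordell-Lang property, then the structure it induces on $\Z$ is dp-minimal.
The converse holds in the $p$-adic case, and in the real case when $\alpha$ is not quadratic.
\item $\Sq Z$ has the Mordell-Lang property, and the structure it induces on $\Z$ is interdefinable with the Shelah expansion $\Sh Z$.
\end{enumerate}
Thus an expansion of $\Sa Z_0$ is dp-minimal if and only if it is a reduct of the structure induced on $\Z$ by a dp-minimal expansion of $\Sa K_0$ with the Mordell-Lang property.
\end{thmB}

The dp-minimal expansions of $(\Z,+)$ built in \cite{W} are instances of (1).
Part (1) also gives dp-minimality of the structures coming from $p$-adic elliptic curves, which in \cite{W} is conditional on Conjecture~4 of that paper.
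The interdefinability in (2) was predicted in \cite[Section 8 and Conjecture 3]{W}.

The closest earlier results to (2) concern linear orders.
Simon and Walsberg~\cite{SW2} matched dp-minimal expansions of $(\Q,+,<)$ with o-minimal dense pairs.
Walsberg~\cite{W2} recently related dp-minimal expansions of arbitrary archimedean ordered groups to o-minimal structures on $\R$.
Part (1) follows the pattern of the work on dense pairs in \cite{GH,Ma} and of \cite[Proposition 11.7]{W}.

Sections~\ref{s:prelim} and~\ref{s:known} collect background.
Theorem~A is proven in Section~\ref{s:val}.
In Section~\ref{s:ml} we derive the Mordell-Lang property from dp-minimality, and in Section~\ref{s:completion} we prove Theorem~B.
Section~\ref{s:elliptic} treats $p$-adic elliptic curves, and Section~\ref{s:question} records what is left open.

\section{Conventions and notation}
Definable sets may use parameters.
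Reducts, expansions, and interdefinability are understood in terms of definable sets, and an expansion is \textbf{proper} if it adds one.
The structure \textbf{induced} on a subset $A$ of a structure has the traces on $A^n$ of the definable sets as its basic relations.

We write $X_a$ for the fiber of $X$ over $a$, and $\cl(X)$ for the closure of $X$.
A \textbf{definable family} is any collection of fibers of a single definable set.
``Almost all" means all but finitely many.
A subset of $\Z$ is \textbf{generic} if finitely many of its translates cover $\Z$.

\section{Model-theoretic background}
\label{s:prelim}
See \cite{S2} for NIP theories.
A structure is \textbf{dp-minimal} if, given two mutually indiscernible sequences and one element $b$ in an elementary extension, one of the sequences is indiscernible over $b$.
An \textbf{ict-pattern} of size $n$ consists of unary sets $X_1,\ldots,X_n,D_1,\ldots,D_n$ and points $z_{ij}$, such that $z_{ij} \in X_k$ exactly when $k = i$, and $z_{ij} \in D_l$ exactly when $l = j$.
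Dp-minimality is equivalent to the existence, for any two definable families, of a bound on the size of the ict-patterns drawn from them.

We use dp-minimality mostly in the following form.
Our applications of it are in the spirit of Simon's lemma on finiteness of germs \cite[Lemma 2.9]{S1}.

\begin{lem}
\label{l:pattern}
Let $\mathcal X$ and $\mathcal D$ be definable families of unary sets in a dp-minimal structure.
There is $n \geq 2$ such that for all $X_1,\ldots,X_n \in \mathcal X$ and $D_1,\ldots,D_n \in \mathcal D$ there are $j \neq l$ and $i \neq k$ with $(X_j \sd X_l) \cap (D_i \sd D_k) = \emptyset$.
\end{lem}

\begin{proof}
Otherwise compactness and Ramsey's theorem give two mutually indiscernible sequences of parameters for which all these intersections are nonempty.
Neither sequence is indiscernible over a point of $(X_1 \sd X_2) \cap (D_1 \sd D_2)$.
\end{proof}

The \textbf{Shelah expansion} $\Sh M$ names all externally definable sets, that is, all traces on $M^n$ of sets definable in elementary extensions of $\Sa M$.
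Fact~\ref{f:shelah} consists of Shelah's theorem and two standard consequences; see \cite[Chapter 3]{S2} and \cite[Section 2.3]{A2}.

\begin{fact}
\label{f:shelah}
Let $\Sa M$ be dp-minimal.
Then $\Sh M$ is dp-minimal, every $\Sh M$-definable set is externally definable in $\Sa M$, and $(\Sh M)^{\mathrm{Sh}}$ is interdefinable with $\Sh M$.
\end{fact}

Let $G$ be a monster model of an NIP expansion of $(\Z,+)$.
Its least type-definable subgroup of bounded index is denoted $G^{00}$, and $G^0 = \bigcap_{m \geq 1} mG$.
Abelian groups are definably amenable, so Fact~\ref{f:inv} is a case of results of \cite[Section 5]{HP}; see also \cite{CS}.

\begin{fact}
\label{f:inv}
Some complete $1$-type over $G$ is invariant under translation by $G^{00}$.
\end{fact}

\section{What was known about dp-minimal expansions of $(\Z,+)$}
\label{s:known}
All three cases of Theorem~A occur.
Dp-minimality of $(\Z,+,<)$ is well known.
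It was proven for $(\Z,+,C_\alpha)$ by Tran and Walsberg~\cite{TW}, for $(\Z,+,\valp)$ by Alouf and d'Elb\'ee~\cite{AE}, and for all generalized valuations by Clausen~\cite{Cl}.

Fact~\ref{f:cp} is due to Conant and Pillay~\cite{CP}.

\begin{fact}
\label{f:cp}
A stable dp-minimal expansion of $(\Z,+)$ is interdefinable with $(\Z,+)$.
\end{fact}

Fact~\ref{f:alouf} is due to Alouf.
Item (1) is from \cite{A1}, and (2) and (3) are Theorems 1.3 and 1.2 of \cite{A2}.

\begin{fact}
\label{f:alouf}
Let $\Sa Z$ be a dp-minimal expansion of $(\Z,+)$ with monster model $G$.
Suppose $\Sa Z$ is not interdefinable with $(\Z,+,<)$.
\begin{enumerate}
\item $\Sa Z$ eliminates $\exists^\infty$.
\item Every infinite definable subset of $\Z$ is generic.
\item If $G^{00} \neq G^0$, then $\Sa Z$ defines $C_\alpha$ for some irrational $\alpha$.
\end{enumerate}
\end{fact}

The next lemma is proven by the argument of \cite[Lemma 3.1]{Cl}, which we recall.

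\begin{lem}
\label{l:chain}
A dp-minimal expansion of $(\Z,+)$ with an infinite definable family of nonzero subgroups defines a generalized valuation.
\end{lem}

\begin{proof}
Enlarge the family so that it consists of all nonzero subgroups among the fibers of some definable set.
Take $n$ from Lemma~\ref{l:pattern} for the cosets of its members.
For members $H,H'$, one of $[H : H \cap H']$ and $[H' : H \cap H']$ is less than $n$.
Otherwise there would be $n$ distinct cosets $a_i + H'$ with $a_i \in H$ and $n$ distinct cosets $b_j + H$ with $b_j \in H'$, and $a_i + H'$ meets $b_j + H$ at $a_i+b_j$.

Hence the relation $[H' : H \cap H'] \leq [H : H \cap H']$ is definable.
It is equivalent to $[\Z : H] \leq [\Z : H']$.
For each member $H'$, intersect the finitely many members of index at most $[\Z:H']$.
Together with $\Z$, these intersections form a definable chain $B_0 > B_1 > \cdots$.
Finally, $v(x) \leq v(y)$ holds if and only if each $B_i$ containing $x$ contains $y$.
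\end{proof}

\section{Finding a valuation}
\label{s:val}
\textbf{Until Section~\ref{s:proofA}, $\Sa Z$ is a dp-minimal expansion of $(\Z,+)$ which is not interdefinable with $(\Z,+,<)$ and whose monster model satisfies $G^{00} = G^0$.}

\begin{prop}
\label{p:subgroups}
If $\Sa Z$ is a proper expansion of $(\Z,+)$, then there is an infinite definable family of nonzero subgroups of $\Z$.
\end{prop}

The subgroups will be groups of periods of definable sets.
To find enough periodic sets, we first study the points at which a definable set fails to be periodic.

\subsection{The boundary of a definable set}
Let $\Zh$ be the profinite completion of $\Z$.
For $X \subseteq \Z$ let $X^*$ be the set of accumulation points of $X$ in $\Zh$, and put
\[ B(X) := X^* \cap (\Z \setminus X)^*. \]
Let $c_X : \Zh \setminus B(X) \to \{0,1\}$ be the restriction of the indicator function of $X^*$.
Each $z \notin B(X)$ has a neighborhood in which almost all integers $x$ satisfy $1_X(x) = c_X(z)$.
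In particular $c_X$ is locally constant.

\begin{lem}
\label{l:return}
If $W \subseteq \Z$ is infinite and definable, then there is $m \geq 1$ such that $W \cap (W + t)$ is infinite for all $t \in m\Z$.
\end{lem}

\begin{proof}
As $W$ is generic, some translate of the type from Fact~\ref{f:inv} concentrates on $W(G)$.
This translate is $G^0$-invariant, hence non-algebraic.
So $W(G) \cap (W(G) + t)$ is infinite for all $t \in G^0$.
By elimination of $\exists^\infty$ this is a definable condition on $t$.
By compactness it holds on some $mG$.
\end{proof}

\begin{lem}
\label{l:nwd}
Let $X \subseteq \Z$ be definable.
Then $B(X)$ is nowhere dense, $X^* = \cl(c_X^{-1}(1))$, and $(\Z \setminus X)^* = \cl(c_X^{-1}(0))$.
\end{lem}

\begin{proof}
Suppose $B(X)$ contains $r + m\Zh$.
Replacing $X$ by $\{k : r + mk \in X\}$, we may assume that $B(X) = \Zh$.
Let $X'$ be $X$ or its complement, and let $Y \subseteq \Z$ be infinite and definable.
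We claim that
\[ T := \{ t \in \Z : Y \cap (X' + t) \text{ is infinite}\} \]
is open and dense in the profinite topology on $\Z$.

If $t \in T$, then Lemma~\ref{l:return} applied to $Y \cap (X'+t)$ gives $k \geq 1$ with $t + k\Z \subseteq T$.
So $T$ is open.
Given a coset $t_0 + k\Z$, choose $y$ such that $Y_0 := Y \cap (y + k\Z)$ is infinite.
The set $X_0 := X' \cap (y - t_0 + k\Z)$ is infinite, hence generic.
So $Y_0 \cap (X_0 + t)$ is infinite for some $t$, and this $t$ lies in $T \cap (t_0 + k\Z)$.
The claim follows.

A finite intersection of dense open sets is nonempty.
We can therefore choose $t_1,t_2,\ldots$ recursively so that, for each $n$, all $2^n$ Boolean atoms of $X + t_1,\ldots,X+t_n$ are infinite.
This contradicts NIP, so the closed set $B(X)$ is nowhere dense.

Let $U$ be a clopen set meeting $X^*$.
Then $X \cap U$ is infinite and definable, hence generic.
So finitely many translates of the closed set $X^* \cap U$ cover $\Zh$.
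Thus $X^* \cap U$ has interior and contains a point outside $B(X)$.
This gives $X^* = \cl(c_X^{-1}(1))$, and the complement is handled in the same way.
\end{proof}

Let $H(X) := \{h \in \Zh : X^* + h = X^*\}$, a closed subgroup of $\Zh$.
Since $c_X^{-1}(0) = \Zh \setminus X^*$, Lemma~\ref{l:nwd} shows that $B(X)$ and $c_X$ are $H(X)$-invariant when $X$ is definable.

\begin{lem}
\label{l:cosets}
If $X \subseteq \Z$ is definable, then $B(X)$ is a finite union of cosets of $H(X)$.
\end{lem}

\begin{proof}
Write $B,H,c$ for $B(X),H(X),c_X$.
Take $n$ from Lemma~\ref{l:pattern}, with both families consisting of the translates of $X$.
Suppose that a finite $A \subseteq B$ has more than $2^n$ elements, pairwise incongruent modulo $H$.

The set $\Omega := \{t \in \Z : (A + t) \cap B = \emptyset\}$ is dense in $\Zh$.
By Lemma~\ref{l:nwd},
\[ X^* - a = \cl\{t \in \Omega : c(a+t) = 1\} \quad\text{for all } a \in A. \]
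The sets $X^* - a$ are distinct.
So the sets $A_t := \{a \in A : c(a+t) = 1\}$, for $t \in \Omega$, separate the points of $A$.
As $|A| > 2^n$, there are $t_1,\ldots,t_n \in \Omega$ with $A_{t_1},\ldots,A_{t_n}$ distinct.

Choose an open subgroup $U$ of $\Zh$ such that, for all $a \in A$ and all $i$, almost all integers $x \in a + U$ satisfy $1_X(x + t_i) = c(a + t_i)$.
Since $B$ is nowhere dense, we can choose $y_1,\ldots,y_n \in U \cap \Z$ one at a time so that
\[ a - y_j + y_l \notin B \quad\text{for all } a \in A \text{ and } j \neq l. \]

Fix $i \neq k$ and $j \neq l$, and take $a \in A_{t_i} \sd A_{t_k}$.
Then $(X - t_i) \sd (X - t_k)$ contains almost all integers in $a + U$.
The point $a - y_j \in a + U$ lies in $B(X - y_j)$ but not in $B(X - y_l)$.
So $(X - y_j) \sd (X - y_l)$ contains infinitely many integers in $a + U$.
The two symmetric differences therefore always meet, contrary to the choice of $n$.
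\end{proof}

\subsection{Periodic sets}
For $X \subseteq \Z$ let $\per(X)$ be the group of $t \in \Z$ such that $X \sd (X + t)$ is finite.
By elimination of $\exists^\infty$, these groups form a definable family when $X$ ranges over a definable family.
If $B(X) = \emptyset$, then $X^*$ is clopen and $X \sd (X^* \cap \Z)$ is finite by compactness.
In this case $\per(X) = H(X) \cap \Z \neq \{0\}$.

\begin{lem}
\label{l:periods}
Suppose $X \subseteq \Z$ is definable and $B(X) \neq \emptyset$.
Then there is a definable family of sets $P$ with $B(P) = \emptyset$ on which $\per(P)$ takes infinitely many values.
\end{lem}

The idea is to cancel the boundary of $X$ against that of a translate.
If the resulting sets had a common period, $X$ would locally be the positive cone of an order on a compact group.

\begin{proof}
Fix $\beta \in B(X)$ and let $H := H(X)$.
As $\beta + H \subseteq B(X)$ is nowhere dense, $H \cap \Z = \{0\}$.
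The group $H$ is an intersection of open subgroups.
So by Lemma~\ref{l:cosets} there is an open subgroup $U \supseteq H$ with $B(X) \cap (\beta + U) = \beta + H$.
Replace $X$ by $X \cap (\beta + U)$.
Now $B(X) = \beta + H$, and
\[ e(z) := c_X(\beta + z) \]
is a locally constant, $H$-invariant function on $\Zh \setminus H$.
By Lemma~\ref{l:nwd}, $e$ takes both values on $m\Z \setminus \{0\}$ for every $m \geq 1$.

For a nonzero integer $g$ put
\[ P_g := \{ x \in \Z : 1_X(x) \neq e(-g) \text{ and } 1_X(x + g) \neq e(g) \}. \]
This is one of the four Boolean atoms of $X$ and $X - g$.
Hence the $P_g$ form a definable family, and $B(P_g) \subseteq (\beta + H) \cup (\beta - g + H)$.
Near a point of $\beta + H$, the second condition defining $P_g$ fails for almost all integers.
Near a point of $\beta - g + H$, the first one does.
So $P_g^*$ misses both cosets.
In particular $B(P_g) = \emptyset$ and $\beta \notin P_g^*$.

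Suppose there are only finitely many groups $\per(P_g)$, and let $m \geq 1$ lie in all of them.
Then each $P_g^*$ is $m\Zh$-invariant, so it misses $\beta + m\Zh$.
Evaluating at $\beta + z$ gives
\begin{equation}
\label{e:star}
e(z) = e(-g) \quad\text{or}\quad e(z+g) = e(g)
\end{equation}
whenever $z \in m\Z$, $g \in \Z$, and $z$, $g$, $z+g$ are nonzero.

Choose $z_0,z_1 \in m\Z \setminus\{0\}$ with $e(z_i) = i$.
By local constancy there is a nonzero $g \in m\Z$ such that $z_i + g \neq 0$ and $e(z_i + g) = i$ for $i = 0,1$.
Applying \eqref{e:star} to $z_0$ and $z_1$ shows that $\{e(g),e(-g)\} = \{0,1\}$.

If $k \geq 1$ and $e(kg) = e(g)$, then \eqref{e:star} with $z = kg$ gives $e((k+1)g) = e(g)$.
So $e(kg) = e(g)$ for all $k \geq 1$.
But $(k! - 1)g$ converges to $-g$ in $\Zh$, whence $e(-g) = e(g)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:subgroups}]
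Suppose every definable family of nonzero subgroups is finite.
By Lemma~\ref{l:periods}, $B(X) = \emptyset$ for all definable $X \subseteq \Z$.
Fix a formula $\varphi(x;y)$ with $|x| = 1$.
The groups $\per(\varphi(\Z;b))$ are nonzero and finite in number, so they contain a common $m \geq 1$.
Thus each $\varphi(\Z;b)$ differs by a finite set from one of the $2^m$ unions of cosets of $m\Z$.
By elimination of $\exists^\infty$ these finite sets have bounded size, so $\varphi$ does not have the order property.
Hence $\Sa Z$ is stable, and by Fact~\ref{f:cp} it is not a proper expansion.
\end{proof}

\subsection{The trichotomy}
\label{s:proofA}
\begin{proof}[Proof of Theorem A]
If (1) and (2) fail, then $G^{00} = G^0$ by Fact~\ref{f:alouf}.
Proposition~\ref{p:subgroups} and Lemma~\ref{l:chain} then give (3).

It remains to see that the cases are exclusive.
For each $n$, there are $n$ disjoint infinite $C_\alpha$-intervals, and some group in the chain of a generalized valuation has at least $n$ cosets.
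Each of these intervals meets each of these cosets, as the cosets are dense in $\R/\Z$.
All these sets are unbounded above, so there are also $n$ disjoint $<$-intervals each meeting all of them.
By Lemma~\ref{l:pattern}, no two of the three cases can hold together.
\end{proof}

\section{Mordell-Lang from dp-minimality}
\label{s:ml}
\textbf{In this section $\Sa Z$ is a dp-minimal expansion of $\Sa Z_0$.}

\subsection{The cover}
\label{s:cover}
In the $p$-adic case let $F := \Z_p$ and $\Lambda := \Z$, and call every set bounded.

In the real case let $F := \R$ and $\Lambda := \Z + \alpha\Z$.
Identify $K$ with $[0,1)$, so that the domain of $\Sa Z$ becomes $\Lambda \cap [0,1)$.
A bounded $X \subseteq \Lambda^n$ is \textbf{$\Sa Z$-definable} if $(X - k) \cap [0,1)^n$ is $\Sa Z$-definable for every integer vector $k$.
For an expansion $\Sa K$ of $\Sa K_0$, we define the bounded $\Sa K$-definable subsets of $F^n$ in the same way.
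The restrictions of $<$ and $+$ to bounded sets are definable from the cyclic order.
A bounded part of $\Lambda$ lies in finitely many copies of the domain of $\Sa Z$.
So definability is preserved by bounded quantification, and Lemma~\ref{l:pattern} applies to subsets of $\Lambda$.
\textbf{From now on, definable subsets of $\Lambda^n$ and $F^n$ are bounded.}

A \textbf{ball} is a set $a + p^j\Z_p$ in the $p$-adic case, and an interval $(a - \delta,a+\delta)$ with $a,\delta \in \Lambda$ and $0 < \delta \leq 1$ in the real case.
A \textbf{box} is a product of balls.
The traces on $\Lambda$ of the balls in a bounded region form a definable family.
Fix balls $V_1 \supseteq V_2 \supseteq \cdots$ centered at $0$ with radii tending to $0$.
For $m \geq 1$, the group $m\Lambda$ has finite index in $\Lambda$ and open closure in $F$.

Let $\Sa M$ expand $\Sa Z_0$ or $\Sa K_0$.
Let $E(\Sa M)$ be the ring of $\lambda \in F$ such that $\lambda\Lambda \subseteq \Lambda$ and multiplication by $\lambda$ is $\Sa M$-definable on each ball.
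The first condition forces $E(\Sa M) = \Z$, unless we are in the real case and $\alpha$ is quadratic.
In that event $E(\Sa M)$ is a ring of algebraic integers in $\Q(\alpha)$.

A \textbf{hyperplane over} such a ring $E$ is a set $\{x \in F^n : \lambda \cdot x = c\}$ with $\lambda \in E^n \setminus \{0\}$ and $c \in \Lambda$.
Since $E$ is closed under conjugation, we can rescale the equation to make any given nonzero coefficient a positive integer.

We say that $\Sa K$ has the \textbf{Mordell-Lang property} if, for every nowhere dense $\Sa K$-definable $Y \subseteq F^n$, the set $Y \cap \Lambda^n$ is covered by finitely many hyperplanes over $E(\Sa K)$.
When $E(\Sa K) = \Z$, this is the definition given in the introduction.

Call $X \subseteq \Lambda^n$ \textbf{small} if it is nowhere dense in $F^n$, and \textbf{large} otherwise.

\begin{thm}
\label{t:ml}
Every small $\Sa Z$-definable subset of $\Lambda^n$ is covered by finitely many hyperplanes over $E(\Sa Z)$.
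\end{thm}

The proof takes up the rest of the section.

\subsection{Unary sets}
A set $X \subseteq \Lambda^n$ is \textbf{$m$-periodic on} $O \subseteq F^n$ if $1_X(x) = 1_X(y)$ whenever $x,y \in O \cap \Lambda^n$ and $x - y \in m\Lambda^n$.
In the real case, Lemma~\ref{l:unary} is a form of the description of unary sets in \cite{SW2}.
We prove both cases directly.

\begin{lem}
\label{l:unary}
For each definable family of subsets of $\Lambda$ there are $m,N \geq 1$ such that, given $N$ disjoint balls of equal radius, each member of the family is $m$-periodic on at least one of them.
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:pattern} to balls and to the translates of members by elements of absolute value at most $1$.
We get $n$ such that, given $n$ such translates and $n$ disjoint balls, two of the translates agree on one of the balls.
Let $m := n!$ and let $X$ be a member.

In the $p$-adic case let $e := \valp(m)$ and $N := np^e$.
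Any $N$ disjoint balls of equal radius are cosets of $p^{j+e}\Z_p$ for some $j \geq 0$, and they meet at least $n$ cosets of $p^j\Z_p$.
Two of the sets $X - lp^j$, $0 \leq l < n$, agree on one of the latter cosets, say $J$.
So $X \cap J$ is invariant under translation by $mp^j$.
As $m\Z \cap p^{j+e}\Z = mp^j\Z$, the set $X$ is $m$-periodic on each coset of $p^{j+e}\Z_p$ in $J$.

In the real case let $N := 2n$.
Suppose $J_1,\ldots,J_N$ are disjoint balls and $x_i,y_i \in J_i \cap \Lambda$ satisfy $x_i \in X$, $y_i \notin X$, and $x_i - y_i \in m\Lambda$.
By the Euclidean algorithm, $\Lambda$ has a basis $u,w$ with $|u|,|w|$ as small as we like.
We can walk from $x_i$ to $y_i$ in steps $\pm mu,\pm mw$ while staying within $m(|u| + |w|)$ of the segment between them.
(While required steps of both signs remain, take one directed towards $y_i$.)
Some step leaves $X$.
So, if $u,w$ are small enough, there are $z_i \in \Lambda$ and $v_i \in \{u,w\}$ such that
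\[ 1_X(z_i) \neq 1_X(z_i + mv_i) \quad\text{and}\quad z_i + lv_i \in J_i \text{ for all } |l| \leq m. \]
Keep $n$ indices $i$ for which $v_i$ has the same value $v$.
For one of them there are $0 \leq l < l + d < n$ such that $X - lv$ and $X - (l+d)v$ agree on $J_i$.
Evaluating at $z_i + (kd - l)v$ gives $1_X(z_i + kdv) = 1_X(z_i + (k+1)dv)$ for $0 \leq k < m/d$.
Hence $1_X(z_i) = 1_X(z_i + mv)$, a contradiction.
\end{proof}

\begin{cor}
\label{c:unary}
For each definable family of subsets of $\Lambda$ there are $m,N \geq 1$ and a prime $q$ such that every member with at least $N$ elements contains a translate of some $V_j \cap m\Lambda$ and is not contained in $q\Lambda$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:unary} to disjoint balls centered at $N$ elements of the member.
Take $q$ not dividing $m$, and different from $p$ in the $p$-adic case.
Then $V_j \cap m\Lambda$ meets every coset of $q\Lambda$.
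\end{proof}

\subsection{Large sets}
The next two lemmas adapt the tame topology of \cite{SW1} to the presence of dense and codense cosets.

\begin{lem}
\label{l:generic}
For each definable family of subsets of $\Lambda^n$ there is $m \geq 1$ with the following property.
For each nonempty open $O \subseteq F^n$ there are finitely many boxes in $O$ such that every member of the family is $m$-periodic on one of them.
\end{lem}

\begin{proof}
The case $n = 1$ follows from Lemma~\ref{l:unary}.
Assume the result for $n$, and let $X$ range over a definable family of subsets of $\Lambda^n \times \Lambda$.
Take $m_0,N$ from Lemma~\ref{l:unary} for the fibers $X_x$.
For balls $J$ and $y \in \Lambda$ put
\[ A_J(X) := \{x : X_x \text{ is not $m_0$-periodic on } J\}, \qquad X^y := \{x : (x,y) \in X\}. \]
These sets form a definable family.
Take $m_1$ for it by induction.

We may assume $O = O_1 \times O_2$ is a box.
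Let $r := N[\Lambda^n : m_1\Lambda^n]$, and choose disjoint balls $J_1,\ldots,J_r \subseteq O_2$ of equal radius.
Choose a finite $S \subseteq \Lambda$ meeting each nonempty intersection of a $J_i$ with a coset of $m_0\Lambda$.
Apply the induction hypothesis $r + |S|$ times, each time inside the boxes obtained before.
We get finitely many boxes in $O_1$ such that for each $X$ there is one, say $O'$, on which all $A_{J_i}(X)$ and all $X^y$ with $y \in S$ are $m_1$-periodic.

Each $x$ lies in fewer than $N$ of the sets $A_{J_i}(X)$.
Considering one point of $O'$ from each coset of $m_1\Lambda^n$ that meets $O'$, we see that some $A_{J_i}(X)$ misses $O'$.
Suppose $(x,y),(x',y') \in \Lambda^{n+1}$ lie in $O' \times J_i$ and are congruent modulo $m_0m_1$.
Take $s \in S \cap J_i$ congruent to $y$ modulo $m_0$.
Then
\[ 1_X(x,y) = 1_X(x,s) = 1_X(x',s) = 1_X(x',y'). \]
So $m := m_0m_1$ and the boxes $O' \times J_i$ work.
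\end{proof}

\begin{lem}
\label{l:large}
\leavevmode
\begin{enumerate}
\item A definable $X \subseteq \Lambda^n$ is large if and only if it contains a translate of some $(V_j \cap m\Lambda)^n$.
\item An increasing union of small sets from one definable family is small.
\item Largeness of $X_x$ is a definable condition on $x$, for any definable $X \subseteq \Lambda^k \times \Lambda^l$.
Moreover, $X$ is large if and only if $\{x : X_x \text{ is large}\}$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply Lemma~\ref{l:generic} to an open set in which $X$ is dense.
The other direction is clear.

For (2), note that a small set which is $m$-periodic on a box is disjoint from that box.
So each nonempty open set contains finitely many boxes such that every set in the union misses one of them.
As the sets increase, one box is missed by all of them.

For (3), we first claim that a definable $X \subseteq \Lambda^n \times \Lambda$ is large if and only if $W := \{x : X_x \text{ is infinite}\}$ is large.
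The forward direction follows from (1).
Suppose $W$ is large.
Take $m$ from Corollary~\ref{c:unary} for the fibers of $X$, and let $T_j := V_j \cap m\Lambda$.
Then $W$ is the increasing union of the sets
\[ W_j := \{x : X_x \text{ contains a translate of } T_j\}. \]
By (2), some $W_j$ is large.
Choose $j'$ with $V_{j'} + V_{j'} \subseteq V_j$.
Cover the projection of $X$ to the last coordinate by finitely many sets $s + T_{j'}$.
If $y + T_j \subseteq X_x$ and $y \in s + T_{j'}$, then $s + T_{j'} \subseteq X_x$.
So for one of these $s$ the set $\{x : s + T_{j'} \subseteq X_x\}$ is large, and hence $X$ is large.

By the claim and Corollary~\ref{c:unary}, a definable $X \subseteq \Lambda^n$ is large exactly when $\exists^\infty x_1 \cdots \exists^\infty x_n\, (x \in X)$.
Corollary~\ref{c:unary} also shows that $\exists^\infty$ is eliminated.
Both parts of (3) follow.
\end{proof}

Largeness is invariant under permutations of coordinates, so (3) has the following consequence.
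Suppose $Z \subseteq \Lambda \times \Lambda^n$ is definable and each $x \in \Lambda^n$ lies in only finitely many $Z_t$.
Then $Z$ is small, and so
\begin{equation}
\label{e:exchange}
Z_t \text{ is large for only finitely many } t.
\end{equation}

\subsection{Affine functions}
Fix a definable $X \subseteq \Lambda^n \times \Lambda$ with every $X_x$ finite.
Let $\pi(X) \subseteq \Lambda^n$ be its projection, and let $E := E(\Sa Z)$.
Consider functions $\ell(x) = (\lambda \cdot x + c)/k$, where $\lambda \in E^n$, $c \in \Lambda$, and $k$ is a positive integer.
Call $\ell$ \textbf{essential} if the definable set $\{x : (x,\ell(x)) \in X\}$ is large.

\begin{lem}
\label{l:affine}
If $\pi(X)$ is large, then there is an essential function.
\end{lem}

\begin{proof}
By Lemma~\ref{l:large}(2) there is $j$ such that the set of $x \in \pi(X)$ with $(X_x - X_x) \cap V_j = \{0\}$ is large.
Cover the last coordinate projection of $X$ by finitely many balls $J$ with $J - J \subseteq V_j$.
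Restricting to one of them, we get a large definable $D$ and a definable $f : D \to \Lambda$ whose graph lies in $X$.

We first control the differences of $f$.
For a box $O$ and $s \in \Lambda^n$ put
\[ \Delta(O,s) := \{f(x+s) - f(x) : x,\ x+s \in D \cap O\}. \]
These sets form a definable family.
By Corollary~\ref{c:unary} there is a prime $q$ such that every $\Delta(O,s)$ contained in $q\Lambda$ is finite.
Now apply Lemma~\ref{l:generic} to the finitely many preimages under $f$ of the cosets of $q\Lambda$.
We get $m$, and a box $O$ in which $D$ is dense, such that all these preimages are $m$-periodic on $O$.
For $s \in m\Lambda^n$ we have $\Delta(O,s) \subseteq q\Lambda$, so $\Delta(O,s)$ is finite.

Replace $D$ by $D \cap O$.
By Lemma~\ref{l:large}(1), there is a large set of $s \in m\Lambda^n$ for which $D \cap (D - s)$ is large.
For each such $s$, the function $f(x+s) - f(x)$ takes finitely many values, so it is constant on a large set.
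By Lemma~\ref{l:large}(3),
\[ \{(s,x,x') : x,x' \in D \cap (D - s),\ f(x+s) - f(x) = f(x'+s) - f(x')\} \]
is large.
So it contains $(s_0 + T) \times (x_0 + T) \times \{x'\}$ for some $s_0,x_0,x'$ and some $T = (V_i \cap k\Lambda)^n$.
Hence there is a function $h$ with
\[ f(x_0 + s_0 + \xi + \sigma) - f(x_0 + \xi) = h(\sigma) \quad\text{for all } \xi,\sigma \in T. \]
If also $\xi + \sigma \in T$, comparing the pairs $(\xi,\sigma)$ and $(\xi+\sigma,0)$ gives
\[ f(x_0 + \xi + \sigma) - f(x_0 + \xi) = h(\sigma) - h(0). \]
Thus $\phi(\xi) := f(x_0 + \xi) - f(x_0)$ satisfies $\phi(\xi + \sigma) = \phi(\xi) + \phi(\sigma)$ whenever $\xi,\sigma,\xi+\sigma \in T$.

In the $p$-adic case $T$ is a finite index subgroup of $\Z^n$.
So $\phi$ is $\Q$-linear, and we are done.

In the real case $|\phi|$ is bounded, say by $M$.
If $r \geq 1$ is an integer and $\xi,r\xi \in T$, then $|\phi(\xi)| \leq M/r$.
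So $\phi$ is uniformly continuous, and it extends to a continuous locally additive function near $0$ in $\R^n$.
Hence there is $\lambda \in \R^n$ with $\phi(k\xi) = \lambda\cdot\xi$ for all $\xi \in \Lambda^n$ near $0$.
Multiplication by each coordinate of $\lambda$ therefore maps a neighborhood of $0$ in $\Lambda$ definably into $\Lambda$.
This neighborhood generates $\Lambda$, and finitely many of its translates cover any bounded subset of $\Lambda$.
So $\lambda \in E^n$, and $f(x_0) + \lambda\cdot(x - x_0)/k$ is essential.
\end{proof}

\begin{lem}
\label{l:finite}
There are only finitely many essential functions.
\end{lem}

\begin{proof}
Let $Q$ be the definable set of $(s,t) \in \Lambda^n \times \Lambda$ such that
\[ \{x : (x,y) \in X \text{ and } (x+s,y+t) \in X \text{ for some } y\} \]
is large.
For fixed $s$ and $x$, only finitely many $t$ satisfy the displayed condition.
So each $Q_s$ is finite by \eqref{e:exchange}.
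By Corollary~\ref{c:unary} there is $N$ with $|Q_s| < N$ for all $s$.

If $L$ is the linear part of an essential function, then by Lemma~\ref{l:large}(1) we have $L(s) \in Q_s$ for all $s$ in some $(V_j \cap m\Lambda)^n$.
Suppose there are $N$ distinct linear parts.
One such set works for all of them.
This set is large, so it contains an $s$ at which their values are distinct.
That contradicts $|Q_s| < N$.

It remains to fix a linear part $\lambda \cdot x/k$.
Every essential function with this linear part has the form $(\lambda\cdot x + c)/k$ with $c \in \Lambda$.
Applying \eqref{e:exchange} to the set $\{(ky - \lambda\cdot x,\,x) : (x,y) \in X\}$ shows that only finitely many $c$ occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ml}]
We use induction on $n$.
Small definable subsets of $\Lambda$ are finite.
Let $X \subseteq \Lambda^n \times \Lambda$ be small and definable.
The set of $x$ with $X_x$ infinite is small by Lemma~\ref{l:large}(3).
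By induction, the part of $X$ above it is covered by finitely many hyperplanes.
So we may assume that every $X_x$ is finite.

Remove from $X$ the graphs of the essential functions.
By Lemma~\ref{l:finite} these are finitely many hyperplanes, so the remainder is definable.
It has no essential function, so its projection is small by Lemma~\ref{l:affine}.
Apply the induction hypothesis to this projection.
\end{proof}

\section{The completion}
\label{s:completion}
For a dp-minimal expansion $\Sa Z$ of $\Sa Z_0$, the \textbf{completion} $\Sq Z$ is the structure on $K$ generated by the closures of the $\Sh Z$-definable sets.
It expands $\Sa K_0$.
The closure in $F^n$ of an $\Sh Z$-definable subset of $\Lambda^n$ is $\Sq Z$-definable; in the real case, cut the set into pieces of diameter less than $1/2$.

Fact~\ref{f:completion} is contained in \cite[Propositions 8.2 and 11.4]{W}.
We recall the argument, which works for every prime.

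\begin{fact}
\label{f:completion}
$\Sq Z$ is dp-minimal, and the structure it induces on $\Z$ is a reduct of $\Sh Z$.
\end{fact}

\begin{proof}
Let $\Sa N$ be a highly saturated elementary extension of $\Sh Z$, with standard part map $\operatorname{st} : N \to K$.
The kernel of $\operatorname{st}$ is the intersection of a chain of uniformly definable sets, so it is externally definable.
Thus $K$ is a definable quotient of the domain of the dp-minimal structure $\Sh N$.
For $\Sh Z$-definable $X$ we have $\cl(X) = \operatorname{st}(X(N))$.
So all $\Sq Z$-definable sets are definable in $\Sh N$, and $\Sq Z$ is dp-minimal.
If $Y \subseteq K^n$ is $\Sq Z$-definable, then $\operatorname{st}^{-1}(Y)$ is externally definable in $\Sa N$ by Fact~\ref{f:shelah}.
So $Y \cap \Z^n$ is externally definable in $\Sh Z$, hence definable there.
\end{proof}

In the real case, a dp-minimal expansion of $\Sa K_0$ is o-minimal by \cite{S1}, and Fact~\ref{f:tame} follows.
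The $p$-adic case comes from \cite{SW1}; see \cite[Fact 11.1]{W}.

\begin{fact}
\label{f:tame}
In a dp-minimal expansion of $\Sa K_0$, each definable subset of $K$ has only finitely many non-interior points, and each definable subset of $K^n$ is a Boolean combination of closed sets.
In particular, definable sets with empty interior are nowhere dense.
\end{fact}

Call a subset of $\Lambda^n$ \textbf{$\Sa K$-basic} if it is a finite union of sets $R \cap Y$, where $R$ is a coset of some $m\Lambda^n$ and $Y \subseteq F^n$ is $\Sa K$-definable.
Basic sets are closed under finite unions, intersections, differences, products, and permutations of coordinates.

\subsection{From $\Z$ to $K$}
\begin{prop}
\label{p:basic}
If $\Sa Z$ is a dp-minimal expansion of $\Sa Z_0$, then every $\Sh Z$-definable $X \subseteq \Lambda^n$ is $\Sq Z$-basic.
\end{prop}

\begin{proof}
We apply Section~\ref{s:ml} to $\Sh Z$ and use induction on $n$, the case $n = 0$ being trivial.

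Suppose first that $X$ lies in a hyperplane, say one whose equation involves $x_n$.
The projection $\pi$ forgetting $x_n$ is injective on $\cl(X)$, so
\[ X = \{x \in \Lambda^n \cap \cl(X) : \pi(x) \in \pi(X)\}. \]
By induction $\pi(X)$ is basic, and hence so is $X$.

In general, take $m$ from Lemma~\ref{l:generic} for $X$.
Let $P$ be $\Z_p^n$ in the $p$-adic case, and an open cube with integer vertices containing $\cl(X)$ in the real case.
Put
\[ X_0 := \bigcup_R R \cap \big[\cl(X) \setminus \cl((P \cap R) \setminus X)\big], \]
where $R$ ranges over the cosets of $m\Lambda^n$.
Then $X_0$ is a basic, $\Sh Z$-definable subset of $X$.
If $X$ is $m$-periodic on a box $O$, then $X \cap O \subseteq X_0$.
So $X \setminus X_0$ is small.
By Theorem~\ref{t:ml} it is a finite union of definable subsets of hyperplanes, and these are basic.
\end{proof}

Conjecture~3 of \cite{W} also asks, in the $p$-adic case, that each definable set be a single intersection $Y \cap Y'$, with $Y$ definable in $\Sq Z$ and $Y'$ definable in $(\Z,+)$.
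That clause needs the finite unions allowed in Proposition~\ref{p:basic}.
For odd $p$, the structure of \cite[Section 10]{W} defines
\[ X = \{k \neq 0 : k \equiv \valp(k) \bmod 2\}, \]
which is dense in $\Z_p$.
If $X = Y \cap Y'$, then $Y$ is cofinite by Fact~\ref{f:tame}, so $X$ is $(\Z,+)$-definable.
But then the set of integers of even valuation would be $(\Z,+)$-definable, and it is not eventually periodic.

\subsection{From $K$ to $\Z$}
\begin{prop}
\label{p:converse}
Let $\Sa K$ be a dp-minimal expansion of $\Sa K_0$ with the Mordell-Lang property.
Then every set definable in the induced structure on $\Z$ is $\Sa K$-basic, and the induced structure is dp-minimal.
\end{prop}

\begin{proof}
For the first claim it suffices to show that $\pi(X)$ is basic whenever $X \subseteq \Lambda^n$ is basic and $\pi$ forgets the last coordinate.
We use induction on $n$.
We may assume $X = (R' \times R'') \cap Y$, where $R'$ and $R''$ are cosets of $m\Lambda^{n-1}$ and $m\Lambda$.

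\emph{Case 1: $X$ lies in a hyperplane $\Pi$ over $E(\Sa K)$ whose equation involves $x_n$.}
Write the equation as $kx_n = \lambda\cdot x' + c$ with $k$ a positive integer.
Then
\[ \pi(X) = \{x' \in R' : \lambda\cdot x' + c \in kR''\} \cap \pi(Y \cap \Pi). \]
The first set on the right is a union of cosets of $km\Lambda^{n-1}$, and the second is $\Sa K$-definable.

\emph{Case 2: $X$ lies in a hyperplane over $E(\Sa K)$ whose equation does not involve $x_n$.}
We may assume that it involves $x_{n-1}$.
Forget $x_{n-1}$ using Case~1, and then forget $x_n$ using induction.
This shows that the projection $X''$ of $X$ to the first $n-2$ coordinates is basic.
Now $\pi(X)$ is the set of points of $X'' \times \Lambda$ satisfying the equation, so it is basic.

\emph{Case 3: $X$ is arbitrary.}
Let $Y^\circ$ be the set of $(x',y)$ such that $y$ is interior to $Y_{x'}$.
Since $\cl(R'')$ is open,
\[ \pi(X \cap Y^\circ) = R' \cap \pi\big(Y^\circ \cap (F^{n-1} \times \cl(R''))\big), \]
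which is basic.
By Fact~\ref{f:tame}, $Y \setminus Y^\circ$ has finite fibers and is therefore nowhere dense.
So $X \setminus Y^\circ$ is covered by finitely many hyperplanes over $E(\Sa K)$, and Cases 1 and 2 apply.

Now suppose that two formulas have arbitrarily large ict-patterns in the induced structure.
By the first claim there is $m$ such that, once the classes of all variables modulo $m\Lambda$ are fixed, each formula agrees with a formula of $\Sa K$.
By the pigeonhole principle and the bipartite Ramsey theorem, there are arbitrarily large patterns in which the points lie in one fixed class and the parameters of each formula lie in one fixed class.
These are ict-patterns for a fixed pair of formulas in $\Sa K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first claim of (1) is Proposition~\ref{p:converse}.
For the converse, apply Theorem~\ref{t:ml} to the induced structure; in the stated cases its ring $E$ is $\Z$.

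For (2), interdefinability follows from Fact~\ref{f:completion} and Proposition~\ref{p:basic}, since bounded parts of cosets of $m\Lambda^n$ are $\Sa Z_0$-definable.
If $Y$ is nowhere dense and $\Sq Z$-definable, then $Y \cap \Lambda^n$ is small and $\Sh Z$-definable.
By Theorem~\ref{t:ml} it is covered by finitely many hyperplanes over $E(\Sh Z)$.
Taking closures of graphs shows that $E(\Sh Z) \subseteq E(\Sq Z)$.

The last assertion follows because dp-minimality passes to reducts.
\end{proof}

Quadratic coefficients cannot be avoided.
Let $\alpha$ be the golden ratio, and let $\Sa K$ be induced on $[0,1)$ by the ordered $\Q(\alpha)$-vector space $\R$.
By quantifier elimination, $\Sa K$ is o-minimal and has the Mordell-Lang property, with $E(\Sa K) = \Z[\alpha]$.
So the induced structure on $\Z$ is dp-minimal.
It defines multiplication by $\alpha$ on $\Lambda \cap [0,1)$, whose graph is not covered by finitely many hyperplanes over $\Z$.
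This map encodes the function $k \mapsto \lfloor \alpha k \rfloor$ studied by Khani and Zarei~\cite{KZ}.

\section{$p$-adic elliptic curves}
\label{s:elliptic}
The idea of inducing a structure on $\Z$ from a $p$-adic elliptic curve is credited in \cite{W} to Tran.
Corollary~\ref{c:elliptic} covers the Tate curves considered in \cite[Section 12]{W}.

\begin{cor}
\label{c:elliptic}
Let $W$ be an elliptic curve or a one-dimensional torus over $\Q_p$.
Let $\gamma$ be an analytic isomorphism from $\Z_p$ onto an open subgroup of $W(\Q_p)$.
Then the structure induced on $\Z$ by $(\Q_p,+,\times)$ through $\gamma$ is a dp-minimal expansion of $(\Z,+,\valp)$.
\end{cor}

We need the Mordell-Lang theorem of Faltings, Vojta, and others; see \cite{McQ}.

\begin{fact}
\label{f:ml}
In a semiabelian variety over a field of characteristic zero, a Zariski closed set meets a finitely generated subgroup $\Gamma$ in a finite union of cosets of subgroups of $\Gamma$.
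\end{fact}

\begin{proof}[Proof of Corollary~\ref{c:elliptic}]
Let $\Sa K$ be the structure induced on $\Z_p$ through $\gamma$.
The image of $\gamma$ is a compact open subset of a curve, so it is semialgebraic of dimension one.
As $\Q_p$ is dp-minimal~\cite{DGL}, so is $\Sa K$.

Let $t$ be a $\Q_p$-rational local parameter at the identity of $W$.
Near $0$ we have $t(\gamma(z)) = cz + O(z^2)$ with $c \neq 0$.
So for large $e$,
\[ \valp(t(\gamma(p^e z))) = \valp(z) + e + \valp(c) \quad\text{for all } z \in \Z_p. \]
Thus $\Sa K$ expands $(\Z_p,+,\valp)$.

Let $Y \subseteq \Z_p^n$ be nowhere dense and $\Sa K$-definable.
Then $\gamma(Y)$ is semialgebraic of dimension less than $n$, so it lies in a proper Zariski closed $V \subseteq W^n$ by \cite{SD}.
By Fact~\ref{f:ml}, $\Z^n \cap \gamma^{-1}(V)$ is a finite union of cosets of subgroups of $\Z^n$.
None of these subgroups has finite index, because a product of $n$ infinite subsets of $W$ is Zariski dense in $W^n$.
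So each coset lies in a hyperplane over $\Z$.
Hence $\Sa K$ has the Mordell-Lang property, and Theorem~B applies.
\end{proof}

\section{A remaining question}
\label{s:question}
Theorem~B covers all structures in case (2) of Theorem~A.
In case (3) it covers only those which define a $p$-adic valuation.
Does it extend to all generalized valuations?
The proof of Lemma~\ref{l:affine} uses a prime $q$ for which $q\Z$ is dense in the valuation topology.
For the chain $(n!\,\Z)_{n \geq 1}$ there is no such prime, and we do not know whether Theorem~\ref{t:ml} holds there.

\begin{thebibliography}{99}
\bibitem{A1} E.~Alouf, \emph{On dp-minimal expansions of the integers}, Ann. Pure Appl. Logic 176 (2025), 103551.
\bibitem{A2} E.~Alouf, \emph{On dp-minimal expansions of the integers II}, arXiv:2402.11146.
\bibitem{AE} E.~Alouf and C.~d'Elb\'ee, \emph{A new dp-minimal expansion of the integers}, J. Symb. Log. 84 (2019).
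\bibitem{CS} A.~Chernikov and P.~Simon, \emph{Definably amenable NIP groups}, J. Amer. Math. Soc. 31 (2018).
\bibitem{Cl} T.~Clausen, \emph{Dp-minimal profinite groups and valuations on the integers}, arXiv:2008.08797.
\bibitem{CP} G.~Conant and A.~Pillay, \emph{Stable groups and expansions of $(\Z,+,0)$}, Fund. Math. 242 (2018).
\bibitem{DGL} A.~Dolich, J.~Goodrick, and D.~Lippel, \emph{Dp-minimality: basic facts and examples}, Notre Dame J. Form. Log. 52 (2011).
\bibitem{GH} A.~G\"unayd{\i}n and P.~Hieronymi, \emph{The real field with the rational points of an elliptic curve}, Fund. Math. 211 (2011).
\bibitem{HP} E.~Hrushovski and A.~Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011).
\bibitem{KZ} M.~Khani and A.~Zarei, \emph{The additive structure of integers with the lower Wythoff sequence}, arXiv:1902.08837.
\bibitem{Ma} N.~Mariaule, \emph{Model theory of the field of $p$-adic numbers expanded by a multiplicative subgroup}, arXiv:1803.10564.
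\bibitem{McQ} M.~McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. 120 (1995).
\bibitem{SD} P.~Scowcroft and L.~van den Dries, \emph{On the structure of semialgebraic sets over $p$-adic fields}, J. Symb. Log. 53 (1988).
\bibitem{S1} P.~Simon, \emph{On dp-minimal ordered structures}, J. Symb. Log. 76 (2011).
\bibitem{S2} P.~Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.
\bibitem{SW1} P.~Simon and E.~Walsberg, \emph{Tame topology over dp-minimal structures}, Notre Dame J. Form. Log. 60 (2019).
\bibitem{SW2} P.~Simon and E.~Walsberg, \emph{Dp and other minimalities}, arXiv:1909.05399.
\bibitem{TW} C.-M.~Tran and E.~Walsberg, \emph{A family of dp-minimal expansions of $(\Z;+)$}, Notre Dame J. Form. Log. 64 (2023).
\bibitem{W} E.~Walsberg, \emph{Dp-minimal expansions of $(\Z,+)$ via dense pairs via Mordell-Lang}, arXiv:2004.06847.
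\bibitem{W2} E.~Walsberg, \emph{Trace definability II: model-theoretic linearity}, arXiv:2605.12323.
\end{thebibliography}
\end{document}
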